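\documentclass{article}

\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[pdfborder={0 0 0}]{hyperref}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\sgn}{sgn}

\title{CM-values of $p$-adic $\Theta$-functions via binary quadratic forms}
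\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{center}
\textbf{Abstract}
\end{center}
\noindent
We give an elementary proof of the factorisation formula for CM-values of $p$-adic $\Theta$-functions that was conjectured by Giampietro and Darmon \cite{GD} and established by Daas \cite{Daas}. A modular symbol that counts indefinite binary quadratic forms vanishes because an Atkin--Lehner quotient of $X_0(N)$ is a sphere. Consequently, a signed product of the $p$-adic roots of such forms is equal to 1. Sorting this product by the middle coefficient of the forms produces both sides of the formula at once. No Eisenstein series, Galois deformations, Green's functions or arithmetic intersection numbers are needed. The formula for cross-ratios of CM-points on Shimura curves of genus zero follows by $p$-adic uniformisation.

\setcounter{tocdepth}{2}
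\tableofcontents

\section{Introduction}

Gross and Zagier \cite{GZ} explained why the difference of two singular moduli has only small prime factors. A first instance is
\[
j\left( \frac{1+\sqrt{-3}}{2} \right) - j\left( \frac{1+\sqrt{-43}}{2} \right) = 2^{18} \cdot 3^3 \cdot 5^3,
\]
where the primes and their exponents can be read off from the positive integers $(3 \cdot 43 - x^2)/4$. Our subject is the analogue of their result for Shimura curves, which we will deduce from a count of quadratic forms.

Throughout, $K_1$ and $K_2$ are imaginary quadratic fields with coprime discriminants $D_1$ and $D_2$. We denote by $\cO_i$ the ring of integers of $K_i$, by $w_i$ the order of $\cO_i^\times$ and by $H_i$ the Hilbert class field, and we put $D = D_1D_2$. We fix two distinct primes $p$ and $q$ that are inert in both fields, and we set $N = pq$ and $\Lambda = \Z[1/p]$. Conjugation on the unramified quadratic extension $\Q_{p^2}$ of $\Q_p$ is written $\tau \mapsto \tau'$.

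\subsection{The setting of modular curves}

Let $\varepsilon \colon \Q^\times \to \{\pm 1\}$ be the homomorphism with $\varepsilon(-1) = -1$ whose value at a prime $\ell$ is the Kronecker symbol $(D_1/\ell)$ if $\ell \nmid D_1$, and $(D_2/\ell)$ if $\ell \mid D_1$. In particular $\varepsilon(p) = \varepsilon(q) = -1$. For a positive integer $m$, put
\[
\rho(m) = \sum_{d \mid m} \varepsilon(d).
\]
Call a prime $\ell$ \emph{special} for $m$ if $\varepsilon(\ell) = -1$ and $v_\ell(m)$ is odd. By multiplicativity, $\rho(m) = 0$ if $m$ has a special prime, and $\rho(m) = \prod_{\varepsilon(\ell) = 1} (v_\ell(m)+1)$ otherwise. The function $F$ of Gross and Zagier is 1 on integers without special primes, and is otherwise given by
\begin{equation}\label{Fdef}
F(\ell^{2h-1} n) = \ell^{\,h \rho(n)} \qquad \text{for } \varepsilon(\ell) = -1, \quad \ell \nmid n, \quad h \geq 1.
\end{equation}
If there are several special primes, each of them gives the value 1. It is proved in \cite{GZ} that the product of the differences of the singular moduli of discriminants $D_1$ and $D_2$, raised to the power $8/w_1w_2$, equals $\pm \prod_x F((D-x^2)/4)$, where $x^2 < D$ and $x^2 \equiv D \bmod 4$.

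\subsection{The setting of Shimura curves}

The classes $x \bmod 2N$ with $x^2 \equiv D \bmod 4N$ form two pairs $\{\pm x\}$. Let $\delta(x)$ be $+1$ on one pair and $-1$ on the other, and define the rational number
\[
G = \prod_{\substack{x^2 < D \\ x^2 \equiv D \bmod 4N}} F\left( \frac{D-x^2}{4N} \right)^{\delta(x)}.
\]
Exchanging the two pairs inverts $G$. Our convention for the cross-ratio is
\[
[a,b,c,d] = \frac{(c-a)(d-b)}{(c-b)(d-a)}.
\]
Let $X_N/\Q$ be the Shimura curve attached to a maximal order in the indefinite quaternion algebra of discriminant $N$, and let $W_p$ be its Atkin--Lehner involution at $p$. For $N \in \{6,10,22\}$ its genus is zero, and we choose a coordinate $j_N$ on it over $\overline{\Q}$. Given a point $P_i \in X_N(H_i)$ with complex multiplication by $\cO_i$, put $P_i' = W_p \Frob_p (P_i)$, where $\Frob_p \in \Gal(H_i/\Q)$ is a Frobenius element at $p$. The next two theorems are the main results of \cite{Daas}, and they settle conjectures from \cite{GD}.

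\begin{theorem}\label{thmA}
For $N \in \{6,10,22\}$ and any such $P_1$ and $P_2$, we have
\[
\Nm^{H_1H_2}_{\Q} \big[ j_N(P_1), j_N(P_1'), j_N(P_2), j_N(P_2') \big] = G^{\pm w_1w_2/2}.
\]
\end{theorem}

For the $p$-adic version, let $B$ be the definite quaternion algebra of discriminant $q$, let $R \subset B$ be a maximal $\Lambda$-order, let $\Gamma \subset R^\times$ be the group of elements of norm 1 and let $\pi \in R$ have norm $p$. An isomorphism $B \otimes \Q_p \cong M_2(\Q_p)$ makes $B^\times$ act on $\cH_p = \C_p \setminus \Q_p$, and one defines
\[
\Theta(a,b;z) = \prod_{\gamma \in \Gamma} \frac{z - \gamma a}{z - \gamma b}.
\]
For $i \in \{1,2\}$, choose an embedding $\alpha_i \colon \cO_i \to R$ and one of its two fixed points $\tau_i \in \Q_{p^2} \setminus \Q_p$. The class of an ideal $\mathfrak{a}$ of $\cO_i$ sends $\tau_i$ to $\xi^{-1}\tau_i \in \Gamma \backslash \cH_p$, where $\alpha_i(\mathfrak{a})R = \xi R$ and $v_p(\Nm \xi)$ is even. With $t_i$ running through representatives of the orbit $\Pic(K_i) \cdot \tau_i$, put
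\[
\Theta(D_1,D_2) = \prod_{t_1,t_2} \frac{\Theta(t_1,t_1';t_2)}{\Theta(t_1,t_1';t_2')} \quad \text{and} \quad \Theta_p(D_1,D_2) = \prod_{t_1,t_2} \frac{\Theta(t_1,t_1';\pi t_2)}{\Theta(t_1,t_1';\pi t_2')}.
\]

\begin{theorem}\label{thmB}
For $N \in \{6,10,22\}$ and either choice of $p \mid N$, we have
\[
\frac{\Theta(D_1,D_2)}{\Theta_p(D_1,D_2)} = G^{\pm w_1w_2/2}.
\]
\end{theorem}

In \cite{Daas} both identities are written in the form $(\,\cdot\,)^{\pm 2/w_1w_2} = \pm G$. We have cleared the fractional exponent, which removes the sign in front of $G$ because $w_1w_2/2$ is even.

\subsection{Parallels with earlier work}

Daas \cite{Daas} obtains Theorem \ref{thmA} from the arithmetic intersection numbers computed by Phillips \cite{Phillips}. For Theorem \ref{thmB}, he deforms a Hilbert Eisenstein series by means of an $R = T$ theorem, restricts the derivative to the diagonal and takes its ordinary projection. The sequel \cite{Daas2} builds on this to treat the case $(p,q) = (2,11)$, which that argument left out, as well as further levels. Crabit Nicolau \cite{Crabit} proves Theorem \ref{thmA} using real analytic Hilbert Eisenstein series, holomorphic projection and Green's functions. Both analytic proofs also need a counting theorem in the style of Howard and Yang \cite{HY}, which rests on the class group of $K_1K_2$. Bordignon and Hassan \cite{BH} reach a related statement in higher weight through $p$-adic heights.

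The proof of Theorem \ref{thmB} given here uses none of these results. Its inputs are Hilbert reciprocity, the textbook theory of maximal quaternion orders, and the fact that $X_0(N)$ modulo its Atkin--Lehner involutions has genus zero. It takes no logarithms, so powers of $p$ and roots of unity require no separate argument.

Several of our tools are borrowed. Sums over the indefinite forms that separate two cusps are studied by Zagier \cite{Zagier}, and with a level and a genus character in \cite{EGKR}. Turning a modular symbol into a $p$-adic measure and integrating multiplicatively is familiar from \cite{MTT, Darmon}. Infinite $p$-adic products over roots of indefinite forms are central to the theory of real multiplication in \cite{DV, DPV}; in contrast with that theory, our $p$ splits in $\Q(\sqrt{D})$. The expression of $\Theta(D_1,D_2)$ as a product of quotients of conjugate real quadratic numbers, with divisor sums as exponents, is due to Daas. We reprove it by studying the order generated by two embeddings, as is done in \cite{GKZ} and \cite{Kaneko}. The passage between the two theorems goes back to \cite{GD}. The step that we believe to be new is the product formula of Section \ref{secforms}, which replaces all of the automorphic and intersection-theoretic input.

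\subsection{Outline of the paper}

Section \ref{secforms} deals only with binary quadratic forms and writes $G^2$ as an infinite $p$-adic product. Section \ref{secquat} identifies the factors of this product with cross-ratios of CM-points, which proves Theorem \ref{thmB}. In Section \ref{seccons} we deduce Theorem \ref{thmA}; only there are Shimura curves and their uniformisation used.

\begin{remark}
The assumption $N \in \{6,10,22\}$ enters the proof of Theorem \ref{thmB} only through Proposition \ref{vanish}. A few more lines, given in Section \ref{seclevels}, therefore also recover the extension to other levels from \cite{Daas2}.
\end{remark}

\section{A product formula}\label{secforms}

We write $[a,b,c]$ for the form $aX^2 + bXY + cY^2$. All forms have rational coefficients and discriminant $D$. As $D$ is not a square, such a form $Q$ has a well-defined nonzero sign at each point of $\PP^1(\Q)$. A rational matrix $g$ of positive determinant acts by $Q|g = (Q \circ g)/\det g$. This preserves the discriminant, and the sign of $Q|g$ at $r$ is the sign of $Q$ at $gr$.

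\subsection{Genus characters and signs}

\begin{lemma}\label{genus}
We have $\varepsilon(x^2 - Dy^2) = 1$ for all $(x,y) \in \Q^2 \setminus \{0\}$. Hence $\varepsilon$ takes a single value $\varepsilon(Q)$ on the nonzero rational values of a form $Q$, and $\varepsilon(Q|g) = \varepsilon(\det g)\varepsilon(Q)$.
\end{lemma}
\begin{proof}
For the first claim it is enough to express $\varepsilon$ through Hilbert symbols as $\varepsilon(m) = \prod_{\ell \mid D_1} (m,D)_\ell$. We check this on generators of $\Q^\times$. Let $m$ be $-1$ or a prime not dividing $D_1$. At $\ell \mid D_1$ it is a unit and $K_2$ is unramified, so $(m,D)_\ell = (m,D_1)_\ell$. By Hilbert reciprocity the product is then $(-1,D_1)_\infty = -1$, respectively $(m,D_1)_m = (D_1/m)$. If $m$ is a prime dividing $D_1$, reciprocity turns the product into $\prod_{\ell \mid D_2}(m,D)_\ell$, which is $(D_2/m)$ by the same argument. The other claims follow from $4aQ(X,Y) = (2aX+bY)^2 - DY^2$.
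\end{proof}

\begin{lemma}\label{Fprod}
If $m$ is a positive integer with $\varepsilon(m) = -1$, then $\rho(m) = 0$ and $\prod_{d \mid m} d^{\,\varepsilon(d)} = F(m)^{-1}$.
\end{lemma}
\begin{proof}
There is a special prime, so $\rho(m) = 0$ and $m = \ell^{2h-1}n$ as in Equation \ref{Fdef}. The product equals
\[
\prod_{d \mid n} \prod_{j=0}^{2h-1} (\ell^j d)^{(-1)^j \varepsilon(d)} = \prod_{d \mid n} \ell^{-h\varepsilon(d)} = \ell^{-h\rho(n)}. \qedhere
\]
\end{proof}

For $\ell \in \{p,q\}$, fix a square root $s_\ell \in \Z_\ell^\times$ of $D$; we write $\sqrt{D}$ for $s_p$. Suppose that $x \in \Z_\ell$ satisfies $x^2 \equiv D \bmod 4\ell\Z_\ell$. The two numbers $(x \pm s_\ell)/2$ differ by a unit and their product lies in $\ell\Z_\ell$, so one of them is a unit and the other lies in $\ell\Z_\ell$. We may thus define an odd function $\delta_\ell$ with values $\pm 1$ by
\[
x \equiv \delta_\ell(x) s_\ell \mod 2\ell\Z_\ell.
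\]
The four square roots of $D$ from the introduction correspond to the four values of $(\delta_p,\delta_q)$. After inverting $G$ if necessary, we may therefore assume that $\delta = \delta_p\delta_q$.

\subsection{A modular symbol}

Let $\cQ_N$ be the set of integral forms $Q = [a,b,c]$ with $N \mid a$, and give $Q$ the weight $\psi(Q) = \varepsilon(Q)\delta(b)$. Note that $\psi(-Q) = -\psi(Q)$. For $r,s \in \PP^1(\Q)$, we set
\begin{equation}\label{Phidef}
\Phi(r,s) = \sum_{\substack{Q \in \cQ_N \\ Q(r) > 0 > Q(s)}} \psi(Q) = \frac14 \sum_{Q \in \cQ_N} \psi(Q) \big( \sgn Q(r) - \sgn Q(s) \big).
\end{equation}
Only finitely many terms are nonzero. Indeed, in a basis of integral vectors representing $r \neq s$, the forms that contribute become integral forms $[a,b,c]$ with $ac < 0$ and with a fixed value of $b^2 - 4ac$.

Let $\Gamma_0^*(N)$ be the extension of $\Gamma_0(N)$ by its Atkin--Lehner involutions. Modulo scalars, it consists of the matrices
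\[
g = \begin{pmatrix} Mg_1 & g_2 \\ Ng_3 & Mg_4 \end{pmatrix} \quad \text{with} \quad g_1,\dots,g_4 \in \Z \quad \text{and} \quad \det g = M \in \{1,p,q,N\}.
\]
As $N$ is squarefree, this group is transitive on $\PP^1(\Q)$. Let $X_0^*(N)$ be the associated compact Riemann surface.

\begin{lemma}\label{invariance}
The group $\Gamma_0^*(N)$ preserves $\cQ_N$ and $\psi$, and $\varphi(g) = \Phi(\infty,g\infty)$ defines a homomorphism $\Gamma_0^*(N) \to \Z$ that factors through $H_1(X_0^*(N),\Z)$.
\end{lemma}
\begin{proof}
Substituting $g$ into $Q = [a,b,c] \in \cQ_N$ shows that $Q|g \in \cQ_N$, with middle coefficient congruent to
\[
b \big( Mg_1g_4 + (N/M)g_2g_3 \big) \mod 2N.
\]
Since $Mg_1g_4 - (N/M)g_2g_3 = 1$, the factor in parentheses is $-1$ modulo $2M$ and $1$ modulo $2N/M$. So $\delta(b)$ changes sign once for each prime dividing $M$. By Lemma \ref{genus} the same holds for $\varepsilon(Q)$, whence $\psi(Q|g) = \psi(Q)$.

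Equation \ref{Phidef} now gives $\Phi(gr,gs) = \Phi(r,s)$ and $\Phi(r,s) + \Phi(s,t) = \Phi(r,t)$. It follows that $\varphi$ is a homomorphism and that $\varphi(g) = \Phi(r,gr)$ for every $r$. Thus $\varphi$ kills the parabolic elements, which fix some $r$, and the elliptic elements, which have finite order. The quotient of $\Gamma_0^*(N)$ by the subgroup that these generate is the fundamental group of $X_0^*(N)$.
\end{proof}

\begin{prop}\label{vanish}
If $N \in \{6,10,22\}$, then $\Phi = 0$.
\end{prop}
\begin{proof}
The curves $X_0(6)$ and $X_0(10)$ have genus zero. The space $S_2(\Gamma_0(22))$ is spanned by the two oldforms coming from level 11, on which the Atkin--Lehner involution at 11 acts as $-1$. In each case $X_0^*(N)$ is therefore a sphere, so $\varphi = 0$. By transitivity, $\Phi(\infty,r) = 0$ for all $r$.
\end{proof}

\subsection{From forms to \texorpdfstring{$p$}{p}-adic discs}

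We now invert $p$. Let $\cQ \supset \cQ_N$ be the set of forms $Q = [a,b,c]$ with $a \in q\Lambda$ and $b,c \in \Lambda$. To such a form we attach a sign and two roots in $\Q_p$,
\[
\sigma(Q) = \varepsilon(Q)\delta_q(b) \quad \text{and} \quad z_Q^{\pm} = \frac{-b \pm \sqrt{D}}{2a}.
\]

\begin{lemma}\label{discs}
Let $U = t + p^n\Z_p$ with $t \in \Z$ and $n \geq 0$, and let $r \in \Q$. Then
\[
\sum_{\substack{Q \in \cQ \\ Q(\infty) > 0 > Q(r)}} \sigma(Q) \big( \one_U(z_Q^+) - \one_U(z_Q^-) \big) = (-1)^n\, \Phi\left( \infty, \frac{r-t}{p^n} \right),
\]
and the sum has only finitely many nonzero terms.
\end{lemma}
\begin{proof}
The matrix $g = \left( \begin{smallmatrix} p^n & t \\ 0 & 1 \end{smallmatrix} \right)$ permutes $\cQ$, sending $Q$ to $[p^na,\, b+2at,\, p^{-n}Q(t,1)]$. This multiplies $\sigma(Q)$ by $(-1)^n$ and replaces $z_Q^\pm$ by $(z_Q^\pm - t)/p^n$. We may therefore assume that $t = n = 0$. It then suffices to show that $\one_{\Z_p}(z_Q^+) - \one_{\Z_p}(z_Q^-)$ equals $\delta_p(b)$ for $Q \in \cQ_N$ and vanishes for all other $Q \in \cQ$.

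Suppose that one root $z$ lies in $\Z_p$ and the other root $\tilde z$ does not. As $a(z - \tilde z) = \pm\sqrt{D}$ is a unit, we have $v_p(a) = -v_p(\tilde z) > 0$. Then $b = -a(z+\tilde z)$ and $c = az\tilde z$ lie in $\Z_p$, so $Q \in \cQ_N$. Conversely, let $Q \in \cQ_N$ with $\delta_p(b) = 1$. Then $az_Q^- = -(b+\sqrt{D})/2$ is a unit, so $z_Q^- \notin \Z_p$, while $z_Q^+ = c/(az_Q^-) \in \Z_p$. If $\delta_p(b) = -1$, the two roots trade places.
\end{proof}

For the rest of Sections \ref{secforms} and \ref{secquat} we assume that $\Phi = 0$. In each infinite product below the factors tend to 1, so that they may be reordered and grouped freely. Define $\lambda \colon \Q_p \to \Z_p^\times$ by $\lambda(z) = z$ if $z \in \Z_p^\times$ and $\lambda(z) = 1$ otherwise.

\begin{corollary}\label{productone}
We have
\[
\prod_{\substack{Q = [a,b,c] \in \cQ \\ a > 0 > c}} \left( \frac{\lambda(z_Q^+)}{\lambda(z_Q^-)} \right)^{\sigma(Q)} = 1.
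\]
\end{corollary}
\begin{proof}
Fix $n \geq 1$. For all $z \in \Q_p$,
\[
\lambda(z) \equiv \prod_{0 < t < p^n,\ p \nmid t} t^{\,\one_{t + p^n\Z_p}(z)} \mod p^n.
\]
Insert this and apply Lemma \ref{discs} with $r = 0$. Modulo $p^n$, all but finitely many factors are 1, and the total exponent of each $t$ is zero. So the product converges and is congruent to 1 modulo every power of $p$.
\end{proof}

\subsection{Sorting by the middle coefficient}

The middle coefficients that occur in Corollary \ref{productone} form the set
\[
\cX = \{ x \in \Lambda \mid x^2 < D \text{ and } D - x^2 \in 4q\Lambda \}.
\]
For $x \in \cX$, write $(D-x^2)/4q = p^k m_x$, where $k \in \Z$ and $m_x$ is a positive integer prime to $p$, and put
\[
u_x^{\pm} = \frac{-x \pm \sqrt{D}}{2} \quad \text{and} \quad T_x = \left( \frac{u_x^+}{u_x^-} \right)^{(-1)^{v_p(u_x^+)} \rho(m_x)}.
\]
Only finitely many $x \in \cX$ have a given denominator, so $u_x^+/u_x^-$ tends to 1 in $\Q_p$.

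\begin{theorem}\label{productformula}
For either sign $\eta$, we have
\[
\prod_{x \in \cX,\ \delta_q(x) = \eta} T_x^{\,2} = G^{2\eta}.
\]
\end{theorem}
\begin{proof}
Fix $x \in \cX$ and abbreviate $m = m_x$, $u^\pm = u_x^\pm$, $e = v_p(u^+)$ and $f = v_p(u^-)$. From
\[
u^+u^- = (x^2-D)/4 = -qp^km
\]
we get $e + f = k$ and, by Lemma \ref{genus}, $\varepsilon(m) = (-1)^k$. Since $u^+ - u^- = \sqrt{D}$ is a unit, either $e = f \leq 0$, or else $k > 0$ and $\{e,f\} = \{0,k\}$. The latter happens exactly when $x$ is an integer with $x^2 \equiv D \bmod 4N$. In that case $(D-x^2)/4N = p^{k-1}m$, and $e = k$ if and only if $\delta_p(x) = 1$.

The forms in Corollary \ref{productone} with middle coefficient $x$ are
\[
Q = [\,qdp^j,\ x,\ -p^{k-j}m/d\,] \quad \text{with} \quad d \mid m, \quad d > 0, \quad j \in \Z.
\]
They have $\sigma(Q) = -(-1)^j\varepsilon(d)\delta_q(x)$ and $z_Q^\pm = u^\pm/(qdp^j)$. The root $z_Q^+$ is a unit only for $j = e$, and $z_Q^-$ only for $j = f$. Together these forms therefore contribute
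\[
C_x = \prod_{d \mid m} Y_d^{-\varepsilon(d)\delta_q(x)}, \quad \text{where} \quad Y_d = \left( \frac{u^+}{qdp^e} \right)^{(-1)^e} \left( \frac{u^-}{qdp^f} \right)^{-(-1)^f}.
\]
There are three cases.
\begin{itemize}
\item If $k \leq 0$, then $Y_d = (u^+/u^-)^{(-1)^e}$ and $C_x = T_x^{-\delta_q(x)}$.
\item If $k > 0$ is even, then $Y_d = p^{-k\delta_p(x)}u^+/u^-$. By Equation \ref{Fdef},
\[
C_x = T_x^{-\delta_q(x)} p^{\,k\rho(m)\delta(x)} = T_x^{-\delta_q(x)} F(p^{k-1}m)^{2\delta(x)}.
\]
\item If $k > 0$ is odd, then $Y_d = (-m/qd^2)^{-\delta_p(x)}$ and $\varepsilon(m) = -1$. Lemma \ref{Fprod} gives $\rho(m) = 0$, so $T_x = 1$, and
\[
C_x = \prod_{d \mid m} d^{-2\varepsilon(d)\delta(x)} = F(m)^{2\delta(x)} = T_x^{-\delta_q(x)} F(p^{k-1}m)^{2\delta(x)}.
\]
\end{itemize}
Corollary \ref{productone} states that $\prod_x C_x = 1$, that is, $\prod_{x \in \cX} T_x^{\delta_q(x)} = G^2$. Finally, $u_{-x}^{\pm} = -u_x^{\mp}$, and $e \equiv f \bmod 2$ whenever $\rho(m) \neq 0$. Hence $T_{-x} = T_x^{-1}$, and as $\delta_q$ is odd, pairing $x$ with $-x$ gives the result.
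\end{proof}

\section{CM-values of \texorpdfstring{$\Theta$}{Theta}-functions}\label{secquat}

We use the following standard facts on maximal orders, for which we refer to \cite{Voight}, in particular to Chapters 13, 23 and 28.
\begin{itemize}
\item[(a)] Every fractional right $R$-ideal is principal, all maximal $\Lambda$-orders of $B$ are conjugate, and $R$ has an element $\pi$ of norm $p$. These are consequences of strong approximation. Note that $R^\times = p^{\Z}(\Gamma \sqcup \pi\Gamma)$.
\item[(b)] The ring $R \otimes \Z_q$ is the only maximal order of $B \otimes \Q_q$. Its fractional right ideals are the powers of its maximal ideal $\mathfrak{m}$, and $\mathfrak{m}^2 = (q)$. The residue field is $\mathbb{F}_{q^2}$, and the reduced trace induces the trace of $\mathbb{F}_{q^2}/\mathbb{F}_q$. Conjugation by $\xi \in B^\times$ is nontrivial on $\mathbb{F}_{q^2}$ exactly when $v_q(\Nm\xi)$ is odd.
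\item[(c)] The normaliser of $R$ in $B^\times$ contains $\Q^\times R^\times$ with index 2, and $v_q \circ \Nm$ is odd on the other coset.
\end{itemize}

\subsection{Embeddings and class groups}

Choose square roots $\sqrt{D_1}, \sqrt{D_2} \in \Q_{p^2}$ with product $\sqrt{D}$. For an embedding $\beta \colon \cO_i \to R$, let $\tau = \tau_\beta$ be the fixed point for which $\beta(\sqrt{D_i})$ has eigenvalue $\sqrt{D_i}$ on the column vector $(\tau,1)$. In other words,
\begin{equation}\label{matrix}
\beta(\sqrt{D_i}) = \frac{\sqrt{D_i}}{\tau - \tau'} \begin{pmatrix} \tau + \tau' & -2\tau\tau' \\ 2 & -\tau-\tau' \end{pmatrix}.
\end{equation}
The point attached to $\xi\beta\xi^{-1}$ is $\xi\tau_\beta$. Composing $\alpha_i$ with complex conjugation does not affect the set $\Pic(K_i) \cdot \tau_i$, so we may assume that $\tau_i = \tau_{\alpha_i}$.

The \emph{orientation} of $\beta$ is its reduction modulo $\mathfrak{m}$, one of the two ring maps $\cO_i \to \mathbb{F}_{q^2}$. The \emph{parity} of $\beta$ is $v_p(\tau_\beta - \tau_\beta') \bmod 2$. Conjugation by $\xi \in B^\times$ changes the orientation exactly when $v_q(\Nm \xi)$ is odd. It changes the parity exactly when $v_p(\Nm\xi)$ is odd, because $\xi\tau - \xi\tau'$ and $\Nm(\xi)(\tau-\tau')$ differ by a norm from $\Q_{p^2}$, and such norms have even valuation.

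Let $E_i$ be the set of embeddings $\cO_i \to R$ with the orientation of $\alpha_i$. It is the disjoint union of the set $E_i^+$ of those that also have the parity of $\alpha_i$, and of $E_i^- = \pi E_i^+ \pi^{-1}$. The following is classical.

\begin{lemma}\label{orbits}
The action of ideal classes on $\tau_i$ gives a bijection $\Pic(K_i) \to \Gamma \backslash \{ \tau_\beta \mid \beta \in E_i^+ \}$.
\end{lemma}
\begin{proof}
View $K_i$ inside $B$ through $\alpha_i$. By the Skolem--Noether theorem, $E_i^+$ consists of the $\xi^{-1}\alpha_i\xi$ for which $\Nm\xi$ has even valuation at $p$ and $q$ and $\xi R$ is stable under left multiplication by $\cO_i$. Its $\Gamma$-orbits correspond to the double cosets $K_i^\times \xi \Gamma$. By (a), the map $\xi \mapsto \xi R$ identifies these with the $K_i^\times$-orbits of those $\cO_i$-stable fractional right ideals whose norm has even valuation at $q$.

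We claim that each such ideal is $\mathfrak{a}R$ for a unique fractional ideal $\mathfrak{a}$ of $\cO_i[1/p]$. This can be checked locally, and at $q$ it follows from (b). At $\ell \nmid N$ we have $R \otimes \Z_\ell \cong \mathrm{End}(\Z_\ell^2)$, whose fractional right ideals are the $\mathrm{Hom}(\Z_\ell^2,L)$ for lattices $L \subset \Q_\ell^2$. As $\Z_\ell^2$ is free of rank one over the maximal order $\cO_i \otimes \Z_\ell$, each stable $L$ is $\mathfrak{a}_\ell\Z_\ell^2$ for a unique fractional ideal $\mathfrak{a}_\ell$. This proves the claim. Finally, $\Pic(\cO_i[1/p]) = \Pic(K_i)$ because $p$ is inert.
\end{proof}

\subsection{From quaternions to divisor sums}

Given embeddings $\beta_i \colon \cO_i \to R$ for $i \in \{1,2\}$, put $y_i = \beta_i(\sqrt{D_i})$ and call $x = \frac12\Tr(y_1y_2)$ the \emph{invariant} of the pair. Then
\begin{equation}\label{clifford}
y_1^2 = D_1, \qquad y_2^2 = D_2, \qquad y_1y_2 + y_2y_1 = 2x.
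\end{equation}
The ring $\beta_i(\cO_i)$ is generated by $\omega_i = (D_i + y_i)/2$. By Equation \ref{clifford}, the commutator $\zeta = \omega_1\omega_2 - \omega_2\omega_1 = (y_1y_2 - x)/2$ anticommutes with $y_1$ and $y_2$, and
\begin{equation}\label{relations}
\Nm\zeta = -\zeta^2 = \frac{D-x^2}{4}, \qquad \Tr(\omega_1\omega_2) = \frac{D+x}{2}, \qquad \omega_1\omega_2 + \omega_2\omega_1 = D_2\omega_1 + D_1\omega_2 + \frac{x-D}{2}.
\end{equation}

\begin{lemma}\label{invariant}
The invariant $x$ lies in $\cX$. There is a sign $\eta$ such that, for any pair with $\beta_1 \in E_1$, we have $\beta_2 \in E_2$ if and only if $\delta_q(x) = \eta$.
\end{lemma}
\begin{proof}
The formula for $\Tr(\omega_1\omega_2)$ shows that $x \in \Lambda$. The number $\Nm\zeta$ is nonzero as $D$ is not a square, and hence positive as $B$ is definite. It lies in $q\Lambda$ because commutators vanish modulo $\mathfrak{m}$. So $x \in \cX$. By (b), the two orientations determine $(D+x)/2$ modulo $q$, and thus $\delta_q(x)$. Composing $\beta_2$ with complex conjugation changes both its orientation and the sign of $x$, which proves the last claim.
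\end{proof}

\begin{prop}\label{count}
Let $x \in \cX$ with $\delta_q(x) = \eta$. Up to simultaneous conjugation by $R^\times$, exactly $\rho(m_x)$ pairs in $E_1 \times E_2$ have invariant $x$.
\end{prop}
\begin{proof}
Write $(D - x^2)/4 = qp^km$ with $m = m_x$. Let $A$ be the $\Q$-algebra with generators $y_1,y_2$ and the relations in Equation \ref{clifford}, and define $\omega_1, \omega_2, \zeta \in A$ as above. For either $i$, the elements $y_i$ and $\zeta$ exhibit $A$ as the definite quaternion algebra $(D_i,-qp^km)_{\Q}$. Since $x^2 \equiv D \bmod 4\Lambda$, we have $(x-D)/2 \in \Lambda$. By Equation \ref{relations}, the $\Lambda$-span $S$ of $1,\omega_1,\omega_2,\omega_1\omega_2$ is therefore an order. By Lemma \ref{invariant}, the pairs to be counted correspond to the isomorphisms $\phi \colon A \to B$ with $\phi(S) \subset R$ whose restriction to $\cO_1 = \Z[\omega_1]$ has the orientation of $\alpha_1$.

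For each prime $\ell \neq p$, choose $i$ such that $\varepsilon(\ell) = (D_i/\ell)$. We see that $A$ ramifies at $\ell$ exactly when $\varepsilon(\ell) = -1$ and $v_\ell(qm)$ is odd. The behaviour at $p$ is determined by that at the other places. So $A \cong B$ if and only if $m$ has no special prime, that is, $\rho(m) \neq 0$. We may assume this, as otherwise there are no pairs.

By (a), every maximal $\Lambda$-order of $A$ has the form $\phi^{-1}(R)$. By (c), it determines $\phi$ up to two $R^\times$-conjugacy classes. If it contains $S$, then by (b) exactly one of these classes has the required orientation. We must therefore count the maximal $\Lambda$-orders containing $S$, which can be done at each $\ell \neq p$ separately. Recall that the maximal orders of $M_2(\Q_\ell)$ correspond to homothety classes of lattices in $\Q_\ell^2$.
\begin{itemize}
\item Let $\varepsilon(\ell) = -1$. Some maximal order contains $S \otimes \Z_\ell$, and it is unique. For $\ell = q$ this is (b). For $\ell \neq q$, the lattices stable under the discrete valuation ring $\Z_\ell[\omega_i]$, whose uniformiser is $\ell$, are all homothetic.
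\item Let $\varepsilon(\ell) = 1$. Identify $A \otimes \Q_\ell$ with $M_2(\Q_\ell)$ so that $\Z_\ell[\omega_i]$ is the ring of integral diagonal matrices, and write the other generator of $S$ as $\left( \begin{smallmatrix} a & b \\ c & d \end{smallmatrix} \right)$. Then $a,d \in \Z_\ell$, since they are traces of elements of $S \otimes \Z_\ell$. Moreover $\Nm\zeta = D_ibc$, so $v_\ell(bc) = v_\ell(m)$. Up to homothety, the lattices stable under $\omega_i$ are the $\Z_\ell \oplus \ell^n\Z_\ell$ with $n \in \Z$. Such a lattice is stable under $S$ exactly when $-v_\ell(b) \leq n \leq v_\ell(c)$, which leaves $v_\ell(m)+1$ choices.
\end{itemize}
The product of these local counts is $\rho(m)$.
\end{proof}

\subsection{Proof of Theorem \ref{thmB}}

\begin{lemma}\label{crossratio}
Let $(\beta_1,\beta_2)$ have invariant $x$, and put $t_i = \tau_{\beta_i}$. Then $[t_1,t_1',t_2,t_2'] = u_x^+/u_x^-$, and $v_p(u_x^+)$ is congruent modulo $2$ to the sum of the parities of $\beta_1$ and $\beta_2$.
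\end{lemma}
\begin{proof}
Put $\Delta = (t_1-t_1')(t_2-t_2')$. Equation \ref{matrix} gives
\[
x = \frac{\sqrt{D}}{\Delta} \big( (t_1+t_1')(t_2+t_2') - 2t_1t_1' - 2t_2t_2' \big),
\]
and therefore
\[
u_x^+ = \frac{\sqrt{D}}{\Delta} (t_1-t_2)(t_1'-t_2') \quad \text{and} \quad u_x^- = \frac{\sqrt{D}}{\Delta} (t_1-t_2')(t_1'-t_2).
\]
Both claims follow, the second because $(t_1-t_2)(t_1'-t_2')$ is a norm from $\Q_{p^2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
By Lemma \ref{orbits},
\[
\Theta(D_1,D_2) = \prod_{\beta_2 \in \Gamma \backslash E_2^+} \ \prod_{\beta_1 \in \Gamma \backslash E_1^+} \ \prod_{\gamma \in \Gamma} \ [\gamma\tau_{\beta_1}, \gamma\tau_{\beta_1}', \tau_{\beta_2}, \tau_{\beta_2}'],
\]
and $\Theta_p(D_1,D_2)$ is the same product with $E_2^-$ in place of $E_2^+$. The stabiliser of $\beta_i$ in $\Gamma$ consists of the elements of norm 1 in $\beta_i(\cO_i[1/p])$. As $p$ is inert, it has order $w_i$. The stabiliser of a pair is $\{\pm 1\}$, because $\beta_1(K_1) \cap \beta_2(K_2) = \Q$. So each $\Gamma$-orbit of pairs occurs $w_1w_2/2$ times. Writing $x$ for the invariant of an orbit, Lemma \ref{crossratio} gives
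\[
\Theta(D_1,D_2) = \prod_{\Gamma \backslash (E_1^+ \times E_2^+)} \left( \frac{u_x^+}{u_x^-} \right)^{w_1w_2/2} \quad \text{and} \quad \Theta_p(D_1,D_2) = \prod_{\Gamma \backslash (E_1^+ \times E_2^-)} \left( \frac{u_x^+}{u_x^-} \right)^{w_1w_2/2}.
\]
By the same lemma, $(-1)^{v_p(u_x^+)}$ has a constant value $\kappa$ in the first product and the value $-\kappa$ in the second. Since $\pi$ exchanges $E_1^+$ and $E_1^-$, the two index sets together are in bijection with $R^\times \backslash (E_1 \times E_2)$. Lemma \ref{invariant}, Proposition \ref{count} and Theorem \ref{productformula} now yield
\[
\frac{\Theta(D_1,D_2)}{\Theta_p(D_1,D_2)} = \prod_{x \in \cX,\ \delta_q(x) = \eta} T_x^{\,\kappa w_1w_2/2} = G^{\,\kappa\eta\, w_1w_2/2},
\]
where the last step uses that $w_1w_2/2$ is even.
\end{proof}

\section{Two consequences}\label{seccons}

\subsection{Proof of Theorem \ref{thmA}}

Let $N \in \{6,10,22\}$ and embed $\overline{\Q}$ in $\C_p$. The prime $p\cO_i$ is principal, so $H_i \subset \Q_{p^2}$. Conjugation on $\Q_{p^2}$ restricts to a Frobenius element of $\Gal(H_i/\Q)$, which is nontrivial on $K_i$. By the theorem of \v{C}erednik and Drinfeld \cite{BC}, there is a rigid analytic isomorphism $\Psi \colon \Gamma \backslash \cH_p \to X_N(\C_p)$. We use the following standard properties of it, which also underlie the translation between the two settings in \cite{GD}.
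\begin{itemize}
\item[(i)] We have $\Psi(\pi z) = W_p\Psi(z)$. For $z \in \Q_{p^2} \setminus \Q_p$, the point $\Psi(z)$ is defined over $\Q_{p^2}$ and its conjugate over $\Q_p$ is $W_p\Psi(z')$. See \cite{BC} and \cite[Section 4]{BD}.
\item[(ii)] Every point $P_i$ with complex multiplication by $\cO_i$ equals $\Psi(\tau_i)$ for a fixed point $\tau_i$ of some embedding $\cO_i \to R$. Its conjugates under $\Gal(H_i/K_i) \cong \Pic(K_i)$ are the $\Psi(t)$ with $t \in \Pic(K_i) \cdot \tau_i$. This is Shimura's reciprocity law in $p$-adic form; see \cite[Section 5]{BD}.
\item[(iii)] As the genus is zero, $\Theta(a,b;z)$ is $\Gamma$-invariant in $z$ and defines a rational function on $X_N$ with divisor $2(\Psi(a)) - 2(\Psi(b))$. The factor 2 is the order of $\{\pm 1\} \subset \Gamma$. See \cite{GvdP, vdP}.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{thmA}]
For divisors $Z_1,Z_2$ of degree zero on $X_N$ with disjoint supports, put $\langle Z_1,Z_2 \rangle = h(Z_2)$, where $h$ is any function with divisor $Z_1$. This pairing is bimultiplicative, Galois equivariant and invariant under automorphisms of $X_N$. The cross-ratio in the theorem is $\langle (P_1)-(P_1'), (P_2)-(P_2') \rangle$.

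No prime ramifies in both $H_1$ and $H_2$, so $\Gal(H_1H_2/\Q) = \Gal(H_1/\Q) \times \Gal(H_2/\Q)$. The norm of the cross-ratio is therefore $\langle Z_1,Z_2 \rangle$, where $Z_i$ is the trace of $(P_i)-(P_i')$ from $H_i$ to $\Q$. As $W_p$ is defined over $\Q$, properties (i) and (ii) give
\[
Z_i = (1-W_p) \sum_{g \in \Gal(H_i/\Q)} (gP_i) = (1-W_p) V_i, \quad \text{where} \quad V_i = \sum_{t \in \Pic(K_i) \cdot \tau_i} \big( (\Psi(t)) - (\Psi(t')) \big).
\]
Using the invariance of the pairing under $W_p$, and then (i) and (iii), we find
\[
\langle Z_1,Z_2 \rangle = \frac{\langle V_1,V_2 \rangle^2}{\langle V_1,W_pV_2 \rangle^2} = \frac{\Theta(D_1,D_2)}{\Theta_p(D_1,D_2)}.
\]
The result now follows from Theorem \ref{thmB}.
\end{proof}

\subsection{Other levels}\label{seclevels}

In \cite{Daas2}, Theorem \ref{thmB} is extended to all $N$ for which the quotient of $X_N$ by the Atkin--Lehner involution $W_N$ has genus zero, and this condition is shown to be equivalent to the hypothesis below.

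\begin{theorem}
Let $N = pq$, and suppose that no nonzero $f \in S_2(\Gamma_0(N))$ satisfies $U_pf = U_qf = -f$. Then the formula of Theorem \ref{thmB} holds.
\end{theorem}
\begin{proof}
We only need to show that $\Phi = 0$. Every homomorphism $H_1(X_0^*(N),\Z) \to \mathbb{R}$ is the real part of the period map of a holomorphic differential. By Lemma \ref{invariance} and transitivity on the cusps, there is thus some $f \in S_2(\Gamma_0(N))$ with $\Phi(\infty,r) = \mathrm{Re} \int_\infty^r f(z)\,dz$ for all $r \in \Q$. Applying Lemma \ref{discs} to $\Z_p$ and to the $p$ discs $t + p\Z_p$ that partition it gives
\[
0 = \Phi(\infty,r) + \sum_{t=0}^{p-1} \Phi\left( \infty, \frac{r-t}{p} \right) = \mathrm{Re} \int_\infty^r (f + U_pf)(z)\,dz.
\]
All periods of $f + U_pf$ are therefore purely imaginary, which forces $U_pf = -f$. The definition of $\Phi$ is symmetric in $p$ and $q$, so also $U_qf = -f$. Hence $f = 0$ and $\Phi = 0$.
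\end{proof}

\begin{thebibliography}{EGKR18}

\bibitem[BC91]{BC} J.-F. Boutot and H. Carayol. Uniformisation $p$-adique des courbes de Shimura: les th\'eor\`emes de \v{C}erednik et de Drinfeld. \emph{Ast\'erisque} 196--197, 1991.

\bibitem[BD98]{BD} M. Bertolini and H. Darmon. Heegner points, $p$-adic $L$-functions, and the Cerednik--Drinfeld uniformization. \emph{Invent. Math.} 131, 1998.

\bibitem[BH26]{BH} P. Bordignon and H. Hassan. $p$-adic higher Green functions and heights on Shimura curves. arXiv:2612.06009, 2026.

\bibitem[CN26]{Crabit} M. Crabit Nicolau. An archimedean approach to singular moduli on Shimura curves. arXiv:2603.08569, 2026.

\bibitem[Daa23]{Daas} M. A. Daas. CM-values of $p$-adic $\Theta$-functions. arXiv:2309.17251, 2023.

\bibitem[Daa26]{Daas2} M. A. Daas. Beyond the Giampietro--Darmon conjecture. arXiv:2607.02306, 2026.

\bibitem[Dar01]{Darmon} H. Darmon. Integration on $\cH_p \times \cH$ and arithmetic applications. \emph{Ann. of Math.} 154, 2001.

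\bibitem[DPV21]{DPV} H. Darmon, A. Pozzi and J. Vonk. Diagonal restrictions of $p$-adic Eisenstein families. \emph{Math. Ann.} 379, 2021.

\bibitem[DV21]{DV} H. Darmon and J. Vonk. Singular moduli for real quadratic fields: a rigid analytic approach. \emph{Duke Math. J.} 170, 2021.

\bibitem[EGKR18]{EGKR} S. Ehlen, P. Guerzhoy, B. Kane and L. Rolen. Central $L$-values of elliptic curves and local polynomials. arXiv:1803.10555, 2018.

\bibitem[GD22]{GD} S. Giampietro and H. Darmon. A $p$-adic approach to singular moduli on Shimura curves. \emph{Involve} 15, 2022.

\bibitem[GKZ87]{GKZ} B. Gross, W. Kohnen and D. Zagier. Heegner points and derivatives of $L$-series. II. \emph{Math. Ann.} 278, 1987.

\bibitem[GvdP80]{GvdP} L. Gerritzen and M. van der Put. \emph{Schottky groups and Mumford curves}. Lecture Notes in Math. 817, Springer, 1980.

\bibitem[GZ85]{GZ} B. Gross and D. Zagier. On singular moduli. \emph{J. Reine Angew. Math.} 355, 1985.

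\bibitem[HY11]{HY} B. Howard and T. Yang. Singular moduli refined. In \emph{Arithmetic geometry and automorphic forms}, International Press, 2011.

\bibitem[Kan89]{Kaneko} M. Kaneko. Supersingular $j$-invariants as singular moduli mod $p$. \emph{Osaka J. Math.} 26, 1989.

\bibitem[MTT86]{MTT} B. Mazur, J. Tate and J. Teitelbaum. On $p$-adic analogues of the conjectures of Birch and Swinnerton-Dyer. \emph{Invent. Math.} 84, 1986.

\bibitem[Phi15]{Phillips} A. Phillips. \emph{Moduli of CM false elliptic curves}. PhD thesis, Boston College, 2015.

\bibitem[vdP92]{vdP} M. van der Put. Discrete groups, Mumford curves and theta functions. \emph{Ann. Fac. Sci. Toulouse Math.} (6) 1, 1992.

\bibitem[Voi21]{Voight} J. Voight. \emph{Quaternion algebras}. Graduate Texts in Math. 288, Springer, 2021.

\bibitem[Zag99]{Zagier} D. Zagier. From quadratic functions to modular functions. In \emph{Number theory in progress}, Vol. 2, de Gruyter, 1999.

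\end{thebibliography}

\end{document}
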